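\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,array}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\bD}{\mathbf{D}}

\begin{document}

\title{Explicit induction principle and lowest weight modules in Arthur packets}
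\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To apply Arthur's multiplicity formula to Siegel modular forms, one must know which Arthur packets of $Sp(2n,\R)$ contain a given unitary lowest weight module. M{\oe}glin and Renard answered this question for scalar weights, for one family of vector weights, and for regular infinitesimal characters. We answer it for every weight. The main step is an explicit induction principle, proved by an analysis of infinitesimal characters and $K$-types, which lists the lowest weight constituents of the induced modules that make up a packet. As an application, for a large family of small weights, all Siegel cusp forms of any level are linear combinations of theta series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A holomorphic Siegel cusp form of degree $n$ generates a unitary lowest weight module of $Sp(2n,\R)$. Arthur's classification \cite{Art13} describes the discrete automorphic spectrum in terms of local packets. To use it for forms of a given weight, one needs the list of packets that contain the corresponding module, and the position of the module inside each of them.

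For regular infinitesimal characters, the packets are those of Adams and Johnson \cite{AJ87,AMR18}, and the answer is used throughout \cite{CL19}. Forms of small weight usually have a singular infinitesimal character. Here M{\oe}glin and Renard \cite{MR21} solved the problem for scalar weights and for the theta lifts of the determinant characters of compact orthogonal groups. Their theorem is the archimedean input to the classification of level one cusp forms of scalar weight $\leqslant13$ in \cite{CT20}. For $U(p,q)$, Horinaga \cite{Hor25} recently treated all weights. For $Sp(2n,\R)$, the case of a general vector weight has, to our knowledge, remained open. The packets are known to be sums of cohomologically induced modules \cite{MR20,MR18} (see \cite{AIMV26} for general real groups), but these modules can be zero or reducible.

This paper has two aims: to find all lowest weight constituents of those induced modules, and to deduce the list of packets containing any given unitary lowest weight module. The method is adapted from Fan's work on theta lifts \cite{Fan17}. There a lift is located inside an induced module by following a $K$-type of minimal degree, and is recognized from its infinitesimal character and lowest $K$-types. We follow the same plan for cohomological induction, with Howe's degree $\sum_i|\mu_i-\frac{p-q}{2}|$ of a $K$-type $\mu$ replaced by $\sum_i|\mu_i-i|$.

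\subsection{Description of the problem}

Let $G=Sp(2n,\R)$ and $K=U(n)$. For integers $\mu_1\geqslant\cdots\geqslant\mu_n$, let $L(\mu)$ be the irreducible lowest weight module whose lowest $K$-type has highest weight $\mu$. Its infinitesimal character is represented by
\[
\lambda(\mu)=(\mu_1-1,\ \mu_2-2,\ \dots,\ \mu_n-n).
\]
We regard $\lambda(\mu)$ as a set of $n$ distinct integers. Every such set $\lambda$ comes from a unique $\mu$, and we write $L[\lambda]=L(\mu)$. Put
\[
k=\mu_n,\qquad m=n-k,\qquad u=\#\{i\mid\mu_i=k\}.
\]

An Arthur parameter of $G$ is an orthogonal representation $\psi$ of $W_\R\times SL(2,\C)$ of dimension $2n+1$ and trivial determinant, bounded on $W_\R$. Let $S_b$ be the $b$-dimensional irreducible representation of $SL(2,\C)$, and let $\delta_t$ be the representation of $W_\R$ induced from the character $(z/\bar z)^{t/2}$ of $\C^\times$. Only parameters with integral infinitesimal character concern us. They have the form
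\begin{equation}\label{eq:psi}
\psi=\bigoplus_{i=1}^{r}\delta_{t_i}\boxtimes S_{a_i}\ \oplus\ \psi_u,\qquad \psi_u=\bigoplus_j\eta_j\boxtimes S_{b_j},
\end{equation}
with $t_1\geqslant\cdots\geqslant t_r\geqslant1$, all $t_i+a_i$ and $b_j$ odd, and $\eta_j\in\{1,\sgn\}$. Write $[B,A]$ for the set of integers from $B$ to $A$. The \emph{segments} of $\psi$ are
\[
\Delta_i=[B_i,A_i]=\Big[\frac{t_i-a_i+1}{2},\ \frac{t_i+a_i-1}{2}\Big].
\]
Note that $A_i+B_i>0$. Define $M\geqslant0$ by $2M+1=\max_jb_j$.

Our problem is to decide when $L(\mu)$ belongs to the Arthur packet $\Pi(\psi)$. The next three subsections state the results. They rest on \cite{Art13}, and inherit its hypotheses.

\subsection{Explicit induction principle}

Put $a=\sum_ia_i$ and $n_0=n-a$. Then $\psi_0=\psi_u\otimes\sgn^a$ is a unipotent parameter of $Sp(2n_0,\R)$. The packet $\Pi(\psi)$ consists of the constituents of modules $X(d,\sigma)$ cohomologically induced from
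\[
U(p_1,q_1)\times\cdots\times U(p_r,q_r)\times Sp(2n_0,\R).
\]
Here $d=((p_i,q_i))_i$ with $p_i+q_i=a_i$, and $\sigma\in\Pi(\psi_0)$; see Subsection \ref{sub:packets}. Let $d^+=((a_i,0))_i$.

For a finite set $\Lambda\subset\Z_{\geqslant0}$, let $g(\Lambda)$ be the least nonnegative integer not in $\Lambda$.
\begin{itemize}
\item Put $\lambda^+(\Lambda,M)=\Lambda\cup[-M,-1]$.
\item If $1\leqslant g(\Lambda)\leqslant M$, obtain $\lambda^-(\Lambda,M)$ from $\lambda^+(\Lambda,M)$ by replacing $-g(\Lambda)$ with $g(\Lambda)$. Otherwise $\lambda^-(\Lambda,M)$ is not defined.
\item Put $L^\pm(\Lambda,M)=L[\lambda^\pm(\Lambda,M)]$. An undefined module is to be omitted from any list.
\end{itemize}

\begin{thm}[Explicit induction principle]\label{thm:EIP}
If $X(d,\sigma)$ has a lowest weight constituent, then $d=d^+$ and the segments of $\psi$ are pairwise disjoint. Assume these two conditions, and let $D$ be the union of the segments.

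(1) If $\dim\psi_u=1$, then $L[D]$ is the only lowest weight constituent of $X(d^+,\sigma)$.

(2) If $\dim\psi_u>1$, then $X(d^+,\sigma)$ has no lowest weight constituent unless $\sigma=L^\pm([0,h-1],M)$ and $D\subset\Z_{\geqslant h}$ for some $0\leqslant h\leqslant M+1$. In that case put $\Lambda=D\cup[0,h-1]$. The lowest weight constituents are
\[
\begin{cases}
L^+(\Lambda,M)\text{ and }L^-(\Lambda,M), & \text{if }h=0,\\
L^+(\Lambda,M), & \text{if }h\geqslant1\text{ and }\sigma=L^+([0,h-1],M),\\
L^-(\Lambda,M), & \text{if }h\geqslant1\text{ and }\sigma=L^-([0,h-1],M).
\end{cases}
\]

Each of the listed constituents has multiplicity one.
\end{thm}

\subsection{Explicit list of packets}

The induction principle reduces our problem to unipotent parameters and to the two modules $L^\pm([0,h-1],M)$, which are covered by \cite{MR21}. The outcome is as follows.

\begin{thm}\label{thm:main}
Let $L(\mu)$ be unitary, and let $\psi$ have the same infinitesimal character. Then $L(\mu)\in\Pi(\psi)$ if and only if one of the following holds:
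\begin{enumerate}
\item[(I)] $\dim\psi_u=1$, and $\lambda(\mu)$ is the disjoint union of the segments of $\psi$;
\item[(II)] $M=m$, and $\psi$ contains $\sgn^{k}\boxtimes S_{2m+1}$;
\item[(III)] $M=m+1\geqslant1$, $u\geqslant2m+2$, and $\psi$ contains $\sgn^{k-1}\boxtimes S_{2m+3}$.
\end{enumerate}
In each case $L(\mu)$ has multiplicity one, and the summand $X(d,\sigma)$ containing it is given in Theorem \ref{thm:table}.
\end{thm}

\begin{rem*}
For scalar $\mu$ we have $u=n$, and the three cases are those of \cite[Th.7.1]{MR21}. Theorem \ref{thm:table} also shows that a packet contains at most two lowest weight modules. Two do occur, in contrast with the case of $U(p,q)$ in \cite{Hor25}.
\end{rem*}

\subsection{Siegel modular forms of small weight}

Forms of singular weight, that is with $2k<n$, are theta series (see \cite{Fre91}), but they are never cuspidal. Theorem \ref{thm:main} yields a statement of the same kind for cusp forms, with $k$ as large as $n-1$.

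\begin{thm}\label{thm:theta}
Suppose that $m=n-\mu_n\geqslant1$, and that no integer occurs more than $2m$ times among $\mu_1,\dots,\mu_n$.

(1) Every Siegel cusp form of weight $\mu$ for a congruence subgroup is a linear combination of theta series, with pluriharmonic coefficients and congruence conditions, of positive definite rational quadratic forms in $2\mu_n$ variables.

(2) There is no nonzero cusp form of weight $\mu$ for $Sp(2n,\Z)$ unless $4\mid\mu_n$.
\end{thm}

For example, $Sp(6,\Z)$ has no nonzero cusp form of weight $(\mu_1,\mu_2,2)$ with $\mu_1>2$. The passage from an archimedean component to a pole of an $L$-function, and then to a theta lift, follows the strategy used for cohomological representations in \cite{BMM17}.

\section{Parametrization}

This section fixes notation and collects the known results that we use.

\subsection{Notations for $K$-types}

Representations are $(\fg,K)$-modules. Write $\fg=\fp^-\oplus\fk\oplus\fp^+$, where $\fp^+$ has the roots $e_i+e_j$ with $i\leqslant j$. A $K$-type is identified with its highest weight, and $\mult(\mu,X)$ is its multiplicity in $X$.

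For a finite sequence $\gamma$ of integers, let $|\gamma|$ be the multiset of absolute values of its entries, and let $\|\gamma\|$ be their sum. An integral infinitesimal character is recorded as such a multiset. Thus $L(\mu)$ has infinitesimal character $|\lambda(\mu)|$.

As a $K$-module, $L(\mu)$ is a quotient of $\mu\otimes S(\fp^+)$. Hence $\mu$ occurs in it once, and each of its $K$-types $\kappa$ satisfies $\kappa_i\geqslant\mu_i$ for all $i$.

\subsection{Unitary lowest weight modules}

Put $v=\#\{i\mid\mu_i=k+1\}$.

\begin{lem}[\cite{KaV78,EHW83}]\label{lem:unitary}
$L(\mu)$ is unitary if and only if $2m\leqslant2u+v$. In that case $\mu_n\geqslant0$.
\end{lem}

\begin{prop}\label{prop:shape}
Let $L(\mu)$ be unitary.

(1) If $m\geqslant0$, then $\lambda(\mu)=\lambda^+(\Lambda,m)$ or $\lambda^-(\Lambda,m)$ for some $\Lambda$.

(2) If $m\geqslant0$ and $u\geqslant2m+2$, then $\lambda(\mu)=\lambda^-(\Lambda,m+1)$ for some $\Lambda$.

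(3) If $\lambda(\mu)=\lambda^\pm(\Lambda,M)$, with $M\geqslant1$ or $0\in\Lambda$, then either $M=m$, or $M=m+1$ and $u\geqslant2m+2$.
\end{prop}

\begin{proof}
The least element of $\lambda(\mu)$ is $-m$. The set contains $[-m,-m+u-1]$, omits $-m+u$, and contains the next $v$ integers. Let $\lambda_{\geqslant0}$ be its nonnegative part.

(1) If $u\geqslant m$, then $\lambda(\mu)=\lambda^+(\lambda_{\geqslant0},m)$. Otherwise put $g=m-u$. Lemma \ref{lem:unitary} gives $v\geqslant2g$, so $\lambda(\mu)\supset[-g+1,g]$, and $\lambda(\mu)=\lambda^-(\lambda_{\geqslant0}\setminus\{g\},m)$.

(2) Now $\lambda(\mu)\supset[-m,m+1]$. Take $\Lambda=\lambda_{\geqslant0}\setminus\{m+1\}$.

(3) The least element of $\lambda^\pm(\Lambda,M)$ is $-M$, except for $\lambda^-$ with $g(\Lambda)=M$. In that case the least element is $-M+1$, and the set contains $[-M+1,M]$.
\end{proof}

The next lemma is the equality case of Parthasarathy's inequality \cite{Par80}. It lets us recognize $L(\mu)$ from its infinitesimal character and one $K$-type.

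\begin{lem}\label{lem:casimir}
Let $X$ be a unitary module of finite length with infinitesimal character $|\lambda(\mu)|$. Then the multiplicity of $L(\mu)$ in $X$ equals $\mult(\mu,X)$.
\end{lem}

\begin{proof}
For suitably normalized root vectors, the Casimir element is $\Omega=\Omega'+2\sum_\beta E_\beta E_{-\beta}$. Here $\beta$ runs over the roots of $\fp^+$, the element $\Omega'$ is central in $U(\fk)$, and $E_\beta^*=-E_{-\beta}$ on unitary modules. The scalar by which $\Omega'$ acts on $\mu$ is the eigenvalue of $\Omega$ on $L(\mu)$, and hence on $X$. So every $\mu$-isotypic vector $w\in X$ satisfies $\sum_\beta\langle E_{-\beta}w,E_{-\beta}w\rangle=0$, that is, $\fp^-w=0$. Since $X$ is semisimple, each irreducible summand containing $\mu$ is $L(\mu)$, which contains $\mu$ once.
\end{proof}

\subsection{$K$-types under the theta correspondence}

Let $p+q$ be even and $s=\frac{p-q}{2}$. As a $K$-module, the Fock space of the dual pair $(O(p,q),Sp(2n,\R))$ is
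\[
{\det}^{s}\otimes S(\C^n\otimes\C^p)\otimes S((\C^n)^*\otimes\C^q).
\]
Part (1) below is immediate from this. Part (2) says that a $K$-type of minimal degree occurs in the space of joint harmonics.

\begin{lem}[{\cite{How89}, \cite[\S2]{Fan17}}]\label{lem:fock}
Let an irreducible representation $\pi$ of $Sp(2n,\R)$ be a theta lift from $O(p,q)$, and let $\kappa$ be a $K$-type of $\pi$.

(1) We have $\kappa_i\leqslant s$ for all $i>p$.

(2) If $\kappa$ minimizes $\sum_i|\kappa_i-s|$ among the $K$-types of $\pi$, then
\[
2\,\#\{i\mid\kappa_i\geqslant s+2\}+\#\{i\mid\kappa_i=s+1\}\leqslant p.
\]
\end{lem}

\subsection{Parametrization for Arthur packets}\label{sub:packets}

Let $\psi$ be as in (\ref{eq:psi}). Given $d$, put
\[
x_d=(\underbrace{r,\dots,r}_{p_1},\dots,\underbrace{1,\dots,1}_{p_r},\underbrace{0,\dots,0}_{n_0},\underbrace{-1,\dots,-1}_{q_r},\dots,\underbrace{-r,\dots,-r}_{q_1}).
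\]
Let $\fq=\fl\oplus\fu$ be the $\theta$-stable parabolic subalgebra defined by $x_d$. Its Levi subgroup is $\prod_iU(p_i,q_i)\times Sp(2n_0,\R)$. Let $\chi_d$ be the character of $\prod_iU(p_i,q_i)$ whose infinitesimal character, shifted by $\rho(\fu)$, is $\Delta_i$ on the $i$-th factor. With the functors $\mathcal{L}_j$ of \cite{KnV95} and $S=\dim(\fu\cap\fk)$, put
\[
X(d,\sigma)=\mathcal{L}_S(\chi_d\boxtimes\sigma).
\]

\begin{lem}[\cite{Moe17,MR20,MR18}]\label{lem:MR}
The packet $\Pi(\psi_0)$ is multiplicity free. For $\sigma\in\Pi(\psi_0)$, the module $X(d,\sigma)$ is unitary of finite length, possibly zero, and $\mathcal{L}_j(\chi_d\boxtimes\sigma)=0$ for $j\neq S$. The sum of the members of $\Pi(\psi)$, with their multiplicities, is
\[
\bigoplus_d\ \bigoplus_{\sigma\in\Pi(\psi_0)}X(d,\sigma).
\]
\end{lem}

If $\psi_0=1\boxtimes S_{2M+1}$, then $\Pi(\psi_0)$ consists of the trivial representation, which is $L^+(\emptyset,M)$. We need one more family of unipotent packets.

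\begin{lem}\label{lem:unip}
Let $\psi_0=\eta\boxtimes S_{2M+1}\oplus\eta'\boxtimes S_{2h-1}\oplus\eta''\boxtimes S_1$ with $1\leqslant h\leqslant M+1$, so that $n_0=M+h$.

(1) \textup{(\cite{Moe17})} Every member of $\Pi(\psi_0)$ is a theta lift from some $O(p,q)$ with $p+q=2h$.

(2) \textup{(\cite{MR21})} The module $L^+([0,h-1],M)$ belongs to $\Pi(\psi_0)$ if and only if $\psi_0$ contains $\sgn^h\boxtimes S_{2M+1}$. When $h\leqslant M$, the same holds for $L^-([0,h-1],M)$.
\end{lem}

\begin{rem*}
These two modules are the theta lifts of the trivial and determinant characters of $O(2h,0)$. Their lowest $K$-types are $(h,\dots,h)$ and $(h+1,\dots,h+1,h,\dots,h)$, the latter with $2h$ entries $h+1$.
\end{rem*}

\section{Reducing cases}

In this section we restrict the data $d$, $\psi_u$ and $\sigma$ that can produce a lowest weight module.

\subsection{Reducing $d$}

We compare with the good range by a standard translation argument (cf.\ \cite{Tra01}).

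\begin{prop}\label{prop:d}
If $X(d,\sigma)$ has a lowest weight constituent, then $d=d^+$.
\end{prop}

\begin{proof}
Put $Z=\chi_d\boxtimes\sigma$. For a large integer $c$, let $Z'$ be the twist of $Z$ by the character of weight $cx_d$. Then $Z'$ is in the good range, so $X'=\mathcal{L}_S(Z')$ is irreducible and unitary \cite[Ch.VIII, IX]{KnV95}.

Let $F$ be the finite-dimensional representation of $G$ with extremal weight $-cx_d$. The line of that weight is a $\bar\fq$-submodule of $F$. So $Z$ embeds in $F\otimes Z'$ as a $\bar\fq$-module, and the quotient has a finite filtration on whose graded pieces $\bar\fu$ acts trivially. The functor $\mathcal{L}_{S+1}$ vanishes on these pieces \cite[Th.5.35]{KnV95}. The long exact sequence and the tensor identity therefore give an embedding
\[
X(d,\sigma)\hookrightarrow F\otimes X'.
\]
As $X(d,\sigma)$ is semisimple, a lowest weight constituent $L(\mu)$ is a submodule. We obtain a nonzero map $F^*\otimes L(\mu)\to X'$, which is surjective. Hence $\sum_i\kappa_i$ is bounded below on the $K$-types $\kappa$ of $X'$, and $X'$ is a lowest weight module. By Lemma \ref{lem:unitary}, all its $K$-types have nonnegative entries.

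Now fix a $U(n_0)$-type of $\sigma$. It defines a bottom layer weight $cx_d+w$, with $w$ independent of $c$. For large $c$ this weight is $K$-dominant, so it is a $K$-type of $X'$ \cite[Th.5.80]{KnV95}. If some $q_i>0$, its last entry is negative for large $c$. So all $q_i=0$.
\end{proof}

\subsection{Reducing $\psi_u$}

The infinitesimal character of $\psi$, as a parameter of $GL(2n+1)$, is the multiset
\[
\mathcal{I}(\psi)=\bigsqcup_i\big(\Delta_i\sqcup-\Delta_i\big)\ \sqcup\ \bigsqcup_j\Big[-\frac{b_j-1}{2},\frac{b_j-1}{2}\Big].
\]
It matches the infinitesimal character of $L[\lambda]$ when $\mathcal{I}(\psi)=\lambda\sqcup-\lambda\sqcup\{0\}$.

\begin{prop}\label{prop:psiu}
Suppose that $\psi$ has the infinitesimal character of a lowest weight module, and $\dim\psi_u>1$. Then either $\psi_u=\eta\boxtimes S_{2M+1}$, in which case we put $h=0$, or
\[
\psi_u=\eta\boxtimes S_{2M+1}\oplus\eta'\boxtimes S_{2h-1}\oplus\eta''\boxtimes S_1\quad\text{with }1\leqslant h\leqslant M+1.
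\]
In both cases $B_i\geqslant h$ for all $i$.
\end{prop}

\begin{proof}
The entries of $\lambda$ are distinct. So $0$ occurs at most three times in $\mathcal{I}(\psi)$, and any other integer at most twice. The number of summands of $\psi_u$ is odd, hence it is one or three.

Suppose there is one summand. Then $M\geqslant1$. A segment with $B_i<0$ would contain $\pm1$, and $1$ would occur three times in $\mathcal{I}(\psi)$.

Suppose there are three summands. The smallest has dimension one, again because $1$ occurs at most twice. Then $\psi_u$ exhausts the allowed multiplicity of each integer in $[0,h-1]$, and no segment meets $[0,h-1]$. Since $A_i>0$, this gives $B_i\geqslant h$.
\end{proof}

\subsection{Reducing $\sigma$}

Let $\psi_u$ be as in Proposition \ref{prop:psiu}. The members of $\Pi(\psi_0)$ have infinitesimal character $[0,h-1]\sqcup[1,M]$. Let $\|\psi_0\|$ be the sum of its entries.

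\begin{prop}\label{prop:degree}
Let $\sigma\in\Pi(\psi_0)$, and let $\nu$ be a $U(n_0)$-type of $\sigma$. Then
\[
\|\lambda(\nu)\|\geqslant\|\psi_0\|.
\]
If equality holds, then $\lambda(\nu)=\lambda^\pm([0,h-1],M)$ and $\sigma=L(\nu)$.
\end{prop}

\begin{proof}
If $h=0$, then $\sigma$ is trivial and the claim is clear. If $h=M+1$, then $\lambda(\nu)$ consists of $2h-1$ distinct integers. Their absolute values add up to at least $h(h-1)=\|\psi_0\|$, with equality only for the set $[-h+1,h-1]$.

Let $1\leqslant h\leqslant M$. By Lemmas \ref{lem:unip}(1) and \ref{lem:fock}(1), we have $\nu_i\leqslant h$ for $i>2h$. So the last $M-h$ entries of $\lambda(\nu)$ are at most $-h-1,\dots,-M$ respectively. The first $2h$ entries are distinct integers. Their absolute values add up to at least $h^2$, with equality only for the sets $[-h,h-1]$ and $[-h+1,h]$. Since $\|\psi_0\|=h^2+(h+1)+\cdots+M$, the inequality follows, and equality forces $\lambda(\nu)=\lambda^\pm([0,h-1],M)$.

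In every case of equality, $|\lambda(\nu)|$ is the infinitesimal character of $\sigma$. So $\sigma=L(\nu)$ by Lemma \ref{lem:casimir}.
\end{proof}

\section{Explicit induction principle}

We now prove Theorem \ref{thm:EIP}. By Proposition \ref{prop:d}, it suffices to study $X=X(d^+,\sigma)$. By Lemma \ref{lem:casimir}, we must compute $\mult(\mu,X)$ for those $\mu$ for which $|\lambda(\mu)|$ is the infinitesimal character of $\psi$. We call such $\mu$ \emph{relevant}.

Let $\bD$ be the sequence that lists $\Delta_1,\dots,\Delta_r$ in turn, each in decreasing order. If the segments are disjoint, then $\bD$ is strictly decreasing, because $t_1\geqslant\cdots\geqslant t_r$. We use Blattner's formula in the wedge notation of Appendix \ref{App:Blattner}.

\subsection{The case $\dim\psi_u=1$}

\begin{prop}\label{prop:one}
Let $\dim\psi_u=1$. If two segments meet, then $X=0$. Otherwise $L[D]$ is the only lowest weight constituent of $X$, and it has multiplicity one.
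\end{prop}

\begin{proof}
Here $n_0=0$, and the right side of (\ref{eq:blattner}) is $f\cdot[\bD]$ with $f=\prod_{i\leqslant j}(1-x_ix_j)^{-1}$, a symmetric series. It vanishes if $\bD$ has a repeated entry. Otherwise $X\cong\mu'\otimes S(\fp^+)$ as a $K$-module, where $\lambda(\mu')=D$. The $K$-type $\mu'$ is relevant and occurs once. Every other $K$-type $\mu$ of $X$ has $\sum_i\mu_i>\sum_i\mu'_i$.

Since $A_i+B_i>0$, the set $D$ contains $j$ whenever it contains $-j<0$. So $D$ has the largest sum among all sets $\lambda$ with $|\lambda|=|D|$. Hence no other $K$-type of $X$ is relevant.
\end{proof}

\subsection{The case $\dim\psi_u>1$}

If no $K$-type is relevant, there is nothing to prove; note that under the conditions on $\sigma$ and $D$ in Theorem \ref{thm:EIP}(2), the set $\lambda^+(\Lambda,M)$ does give a relevant $K$-type. So we may assume that $\psi$ is as in Proposition \ref{prop:psiu}. In particular all entries of $\bD$ are $\geqslant h\geqslant0$.

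The first step discards the terms of Blattner's formula whose degree is too large.

\begin{prop}\label{prop:leading}
Let $\mu$ be relevant. Then $\mult(\mu,X)=0$ unless $\sigma=L[\lambda_0]$ with $\lambda_0=\lambda^\pm([0,h-1],M)$. In that case let $P$ and $N$ be the nonnegative and negative parts of $\lambda_0$, each listed in decreasing order. Then $\mult(\mu,X)$ is the coefficient of $[\lambda(\mu)]$ in
\begin{equation}\label{eq:leading}
\sum_\zeta\ (s_\zeta\cdot[\bD])\wedge[P]\wedge(s_\zeta\cdot[N])_{\leqslant0}.
\end{equation}
Here $\zeta$ runs over partitions, $s_\zeta$ is the Schur polynomial, and the subscript $\leqslant0$ retains only the wedges with no positive entry.
\end{prop}

\begin{proof}
A monomial $x^\gamma y^{\gamma'}$ in (\ref{eq:blattner}) arises from $x^{\bD}y^{\lambda(\nu)}$, for some $U(n_0)$-type $\nu$ of $\sigma$, by successive multiplication with factors $x_ix_j$ and $x_iy_j$. Follow the sum of the absolute values of the exponents. The exponents of $x$ are always nonnegative. So a factor $x_ix_j$ increases the sum by $2$. A factor $x_iy_j$ leaves it unchanged if the current exponent of $y_j$ is negative, and increases it by $2$ otherwise. Together with Proposition \ref{prop:degree}, this gives
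\[
\|\gamma\|+\|\gamma'\|\ \geqslant\ \|\bD\|+\|\lambda(\nu)\|\ \geqslant\ \|\bD\|+\|\psi_0\|\ =\ \|\lambda(\mu)\|.
\]
The monomial can contribute to $[\lambda(\mu)]$ only if both inequalities are equalities.

The second equality forces $\lambda(\nu)=\lambda^\pm([0,h-1],M)$ and $\sigma=L(\nu)$, and then $\nu$ occurs once in $\sigma$. Let $J$ be the set of positions of the negative entries of $\lambda(\nu)$. The first equality says that only factors $x_iy_j$ with $j\in J$ are used, and that $\gamma'_j\leqslant0$ for all $j\in J$. Now (\ref{eq:leading}) follows from the Cauchy identity
\[
\prod_{i}\prod_{j\in J}(1-x_iy_j)^{-1}=\sum_\zeta s_\zeta(x)\,s_\zeta(y_J).\qedhere
\]
\end{proof}

If two segments meet, then $[\bD]=0$ and (\ref{eq:leading}) vanishes. So assume that they are disjoint, and put $\Lambda=D\cup[0,h-1]$ and $g=g(\Lambda)$. Note that $g\geqslant h$.

\begin{prop}\label{prop:evaluate}
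The relevant part of (\ref{eq:leading}) is
\[
\begin{cases}
[\lambda^+(\Lambda,M)]+[\lambda^-(\Lambda,M)], & \text{if }h=0,\\
[\lambda^\pm(\Lambda,M)], & \text{if }h\geqslant1\text{ and }\lambda_0=\lambda^\pm([0,h-1],M),
\end{cases}
\]
where $[\lambda^-(\Lambda,M)]=0$ if $\lambda^-(\Lambda,M)$ is not defined.
\end{prop}

\begin{proof}
Put $T=[-M,0]$ if $h=0$, and $T=[-M,-1]$ if $h\geqslant1$. Multiplication by a polynomial never lowers an exponent, and $0\in P$ when $h\geqslant1$. So only wedges $[N']$ with $N'\subset T$ survive in the last factor of (\ref{eq:leading}).

First let $h\geqslant1$ and $\lambda_0=\lambda^+([0,h-1],M)$. Then $N=T$, so $N'=N$ and $\zeta$ is empty. The only term is $[\bD]\wedge[P]\wedge[N]=[\lambda^+(\Lambda,M)]$.

In the remaining cases $N=T\setminus\{-h\}$. Moreover $P=\emptyset$ if $h=0$, and $P=[0,h]$ if $h\geqslant1$. Multiplication by $s_\zeta$ does not decrease the sum of the entries. So
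\[
N'=T\setminus\{-h-j\}\quad\text{with }0\leqslant j\leqslant M-h.
\]
Up to a common power of the product of the variables, $[N]$ and $[N']$ correspond to the Schur polynomials of two columns $(1^c)$ and $(1^{c+j})$. By the Littlewood--Richardson rule, $[N']$ occurs in $s_\zeta\cdot[N]$ only for $\zeta=(1^j)$, and then with coefficient one. By Pieri's rule, $s_{(1^j)}\cdot[\bD]$ is the sum of the $[\bD']$, where $\bD'$ runs over the strictly decreasing sequences obtained by adding $1$ to $j$ different entries of $\bD$.

Let $j=0$. If $h=0$, the term is $[\lambda^+(\Lambda,M)]$. If $h\geqslant1$, the term is nonzero exactly when $h\notin D$, that is, when $g=h$. It is then $[\lambda^-(\Lambda,M)]$.

Let $j\geqslant1$. In passing from $|N|$ to $|N'|$, the entry $h+j$ is replaced by $h$. So the term $[\bD']\wedge[P]\wedge[N']$ is relevant only if $\bD'$ is obtained from $\bD$ by removing $h$ and inserting $h+j$. In particular $h\in D$ and $h+j\notin D$. Let $h=d_1<\cdots<d_l$ be the elements of $D$ below $h+j$. The corresponding entries of $\bD'$ are $d_2<\cdots<d_l<h+j$. Each must exceed the corresponding entry of $\bD$ by at most one. This holds if and only if $D\supset[h,h+j-1]$. So there is a relevant term exactly when $g=h+j$, and it is unique. In this term all entries of $\bD'$ exceed $h$. Hence $(\bD',P,N')$ is strictly decreasing, and the term is $+[\lambda^-(\Lambda,M)]$.

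Altogether $[\lambda^-(\Lambda,M)]$ appears once if $1\leqslant g\leqslant M$, and does not appear otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EIP}]
Combine Lemma \ref{lem:casimir} with Propositions \ref{prop:d}, \ref{prop:psiu}, \ref{prop:one}, \ref{prop:leading} and \ref{prop:evaluate}.
\end{proof}

\section{Arthur packets containing a lowest weight module}

\subsection{From a packet to its lowest weight members}

\begin{thm}\label{thm:table}
The packet $\Pi(\psi)$ contains a lowest weight module if and only if the segments of $\psi$ are pairwise disjoint and $\psi$ appears in the following table. Here $D$ is the union of the segments and $\Lambda=D\cup[0,h-1]$. The table lists all lowest weight members. Each has multiplicity one, and lies in $X(d^+,\sigma)$ for the indicated $\sigma$.
\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
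\hline
$\psi_u$ & with & members & $\sigma$\\
\hline\hline
$\sgn^{n}\boxtimes S_1$ & & $L[D]$ & trivial\\
\hline
$\sgn^{n-M}\boxtimes S_{2M+1}$ & $M\geqslant1$, $D\subset\Z_{\geqslant0}$ & $L^+(D,M)$, $L^-(D,M)$ & trivial\\
\hline
$\sgn^{n-M}\boxtimes S_{2M+1}$ & $1\leqslant h\leqslant M+1$, & $L^+(\Lambda,M)$ & $L^+([0,h-1],M)$\\
\cline{3-4}
$\oplus\ \eta'\boxtimes S_{2h-1}\oplus\eta''\boxtimes S_1$ & $D\subset\Z_{\geqslant h}$ & $L^-(\Lambda,M)$ & $L^-([0,h-1],M)$\\
\hline
\end{tabular}
\end{center}
\smallskip

\begin{proof}
Apply Lemma \ref{lem:MR}, Proposition \ref{prop:psiu} and Theorem \ref{thm:EIP}. It remains to check the signs. Since $\det(\delta_{t_i}\boxtimes S_{a_i})=\sgn^{a_i}$, the sign in the first two rows is forced by $\det\psi=1$.

In the last row, Lemma \ref{lem:unip}(2) says that the required $\sigma$ lies in $\Pi(\psi_0)$ exactly when $\psi_0$ contains $\sgn^h\boxtimes S_{2M+1}$. As $\psi_u=\psi_0\otimes\sgn^a$ and $a+h=n-M$, this is the stated condition. Finally, if $L^-(\Lambda,M)$ is defined in the last row, then $h\leqslant g(\Lambda)\leqslant M$, so $L^-([0,h-1],M)$ is defined too.
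\end{proof}

\begin{rem*}
The multiplicity formula also involves a character of the component group of $\psi$. In \cite{MR20,MR18} the character of a summand $X(d,\sigma)$ is expressed through $d$ and the character of $\sigma$. For the modules $\sigma$ in the table, the latter is computed in \cite{MR21}. So Theorem \ref{thm:table} determines the character of every lowest weight member.
\end{rem*}

\subsection{From a module to its packets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $L(\mu)\in\Pi(\psi)$. The first row of the table gives (I). In the other rows $\lambda(\mu)=\lambda^\pm(\Lambda,M)$, with $M\geqslant1$ or $0\in\Lambda$, and $\psi$ contains $\sgn^{n-M}\boxtimes S_{2M+1}$. Proposition \ref{prop:shape}(3) then gives (II) or (III).

Conversely, (I) is the first row of the table. Assume (II) or (III). By Proposition \ref{prop:shape}(1) and (2), we have $\lambda(\mu)=\lambda^\pm(\Lambda,M)$ for some $\Lambda\subset\Z_{\geqslant0}$. Hence
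\[
\mathcal{I}(\psi)=\Lambda\sqcup-\Lambda\sqcup[-M,M].
\]
Remove the summand $\sgn^{n-M}\boxtimes S_{2M+1}$ from $\psi$. The rest has infinitesimal character $\Lambda\sqcup-\Lambda$, in which $0$ occurs at most twice and every other integer at most once. So the segments lie in $\Z_{\geqslant0}$ and are pairwise disjoint.

If $\dim\psi_u=1$, then $M=0$ and $\lambda(\mu)=\Lambda=D$, so we are in the first row. Otherwise Proposition \ref{prop:psiu} applies, and $\Lambda=D\cup[0,h-1]$. So $\psi$ is in one of the other rows, and $L(\mu)=L^\pm(\Lambda,M)$ is among its members.
\end{proof}

\section{Theta series of small weight}

In this section $\mu$ satisfies the hypotheses of Theorem \ref{thm:theta}. Equal entries of $\mu$ correspond to consecutive integers in $\lambda(\mu)$. So $\lambda(\mu)$ contains no $2m+1$ consecutive integers, and $u\leqslant2m$. We may assume that $L(\mu)$ is unitary, since otherwise there are no cusp forms.

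\subsection{The real place}

\begin{prop}\label{prop:block}
If $L(\mu)\in\Pi(\psi)$, then $\psi$ contains $\sgn^k\boxtimes S_{2m+1}$ once. Every other irreducible summand of $\psi$ involves some $S_b$ with $b\leqslant2m$.
\end{prop}

\begin{proof}
In case (I) the lowest segment is $[-m,A]$ with $A>m$, so $u\geqslant2m+2$. Thus (I) and (III) are excluded, and $M=m$. By Theorem \ref{thm:table}, $\lambda(\mu)=\lambda^\pm(\Lambda,m)\supset\Lambda$. The segments lie in $\Lambda$, so all $a_i\leqslant2m$. If $h=m+1$, then $g(\Lambda)>m$ and $\lambda(\mu)\supset[-m,m]$, which is impossible. So $2h-1<2m$.
\end{proof}

\begin{prop}\label{prop:definite}
If $L(\mu)$ is a theta lift from $O(p,q)$ with $p+q=2k$, then $q=0$.
\end{prop}

\begin{proof}
Suppose $q>0$, so that $s=\frac{p-q}{2}\leqslant k-1$. Every $K$-type $\kappa$ of $L(\mu)$ satisfies $\kappa_i\geqslant\mu_i>s$. So $\mu$ has minimal degree, and Lemma \ref{lem:fock}(2) gives $p\geqslant2n-u\geqslant2k$. This contradicts $q>0$.
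\end{proof}

\subsection{The global lift}

We quote two results. Let $\pi$ be an irreducible cuspidal automorphic representation of $Sp(2n)$ over $\Q$, and let $\chi$ be an id\`ele class character with $\chi^2=1$.

\begin{lem}\label{lem:global}
(1) \textup{(\cite[\S7]{KR94})} If the partial standard $L$-function $L^S(s,\pi\times\chi)$ has a pole at a positive integer $s_0$, then $\pi$ has a nonzero global theta lift to $O(V)$ for some quadratic space $V$ of dimension $2n+2-2s_0$ and character $\chi$.

(2) \textup{(\cite{Moe97})} If the theta lift of $\pi$ to an even orthogonal group is nonzero and cuspidal, then lifting it back to $Sp(2n)$ gives $\pi$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
(1) It suffices to treat a form $f$ lying in an irreducible cuspidal $\pi$ with $\pi_\infty=L(\mu)$. By \cite[Th.1.5.2]{Art13}, $\pi$ has a global parameter $\boxplus_i\,\tau_i\boxtimes S_{c_i}$, where the $\tau_i$ are self-dual cuspidal representations of general linear groups. The module $L(\mu)$ lies in the packet of the localization $\psi$ of this parameter at the real place. The exponents of each $\tau_{i,\infty}$ have real parts in $(-\frac12,\frac12)$, and they lie in $\frac12\Z$ because the infinitesimal character of $\pi_\infty$ is integral. So they vanish, and $\psi$ is an Arthur parameter of the form (\ref{eq:psi}).

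By Proposition \ref{prop:block}, exactly one index, say $i=1$, has $c_i=2m+1$. Moreover $\tau_1$ is a character $\chi$ with $\chi^2=1$, and $c_i\leqslant2m$ for $i\neq1$. Hence
\[
L^S(s,\pi\times\chi)=\prod_{j=-m}^{m}\zeta^S(s+j)\cdot\prod_{i\neq1}\ \prod_{j=1}^{c_i}L^S\Big(s+\frac{c_i+1}{2}-j,\ \tau_i\times\chi\Big).
\]
At $s=m+1$ the factor $\zeta^S(s-m)$ has a pole. All other factors are evaluated at points $\geqslant\frac32$, where their Euler products converge absolutely \cite{JS81}. So $L^S(s,\pi\times\chi)$ has a pole at $m+1$.

By Lemma \ref{lem:global}(1), $\pi$ has a nonzero theta lift to $O(V)$ with $\dim V=2k$. Replacing $V$ by $-V$ if necessary, $L(\mu)$ is a local theta lift from $O(V_\R)$. Proposition \ref{prop:definite} shows that $V$ is positive definite. The lift to $O(V)$ is then cuspidal, and by Lemma \ref{lem:global}(2) the form $f$ is a sum of theta integrals over $O(V)$.

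Since $O(V_\R)$ is compact, the Fock space is a direct sum of lowest weight modules, whose lowest $K$-types consist of pluriharmonic polynomials \cite{KaV78}. As $f$ lies in the lowest $K$-type of $\pi_\infty$, we may take such polynomials as the archimedean test functions. By finiteness of the class number, each theta integral is then a finite linear combination of theta series.

(2) Now $\pi$ may be taken unramified at every prime. Then so are the $\tau_i$ (see \cite[Ch.8]{CL19}), and thus $\chi=1$. For a prime $\ell$, there are two Witt towers of even dimension and trivial character over $\Q_\ell$. The dimensions of the first occurrences of $\pi_\ell$ in them add up to $4n+4$ \cite{SZ15}. An unramified representation occurs in the split tower in dimension $2n+2$ \cite{Ral82}. So $\pi_\ell$ does not occur in the other tower in dimension $2k<2n+2$, and $V$ is split over $\Q_\ell$. A positive definite rational quadratic space that is split at every prime has dimension divisible by $8$. Hence $4\mid k$.
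\end{proof}

\appendix

\section{Blattner's formula in shifted coordinates}\label{App:Blattner}

Take the exterior algebra on symbols $w_j$, $j\in\Z$. For $\gamma\in\Z^l$, put
\[
[\gamma]=w_{\gamma_1}\wedge\cdots\wedge w_{\gamma_l}.
\]
A set of integers inside brackets is always listed in decreasing order. Let $\Alt$ be the linear map that sends a monomial $z^\gamma$ to $[\gamma]$.

For a symmetric series $f$, put $f\cdot[\gamma]=\Alt(fz^\gamma)$. This is well defined, and it vanishes if $\gamma$ has a repeated entry. By Weyl's character formula, $[\lambda(\mu)]$ may be identified with the character of the $U(l)$-type $\mu$, and $f\cdot$ with multiplication by $f$.

\begin{prop}[{\cite[Th.5.64]{KnV95}}]
For $X=X(d^+,\sigma)$, and variables $(x_1,\dots,x_a,y_1,\dots,y_{n_0})$ in this order,
\begin{equation}\label{eq:blattner}
\sum_\mu\mult(\mu,X)\,[\lambda(\mu)]=\sum_\nu\mult(\nu,\sigma)\,\Alt\bigg(\frac{x^{\bD}\,y^{\lambda(\nu)}}{\prod_{i\leqslant j}(1-x_ix_j)\prod_{i,j}(1-x_iy_j)}\bigg).
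\end{equation}
The denominators are expanded as power series, and each coefficient on the right is a finite sum.
\end{prop}

\begin{proof}
By the vanishing in Lemma \ref{lem:MR}, the cited formula and Kostant's theorem give
\[
\mult(\mu,X)=\sum_\nu\mult(\nu,\sigma)\sum_{w\in\mathfrak{S}_n}\sgn(w)\,\mathcal{P}\big(w(\mu+\rho_c)-(\nu^\sharp+\rho_c)\big).
\]
Here $\mathcal{P}$ counts the weights of $S(\fu\cap\fp)$, and $\nu^\sharp$ is the highest weight of $\chi_{d^+}\boxtimes\nu$ plus $2\rho(\fu\cap\fp)$. The roots of $\fu\cap\fp$ are the $e_i+e_j$ with $i\leqslant j$ and $i\leqslant a$. They give the denominator in (\ref{eq:blattner}).

The weight $2\rho(\fu\cap\fp)$ has entries $n+1$ in the first $a$ positions, and entries $a$ in the others. Put $a_{<i}=a_1+\cdots+a_{i-1}$. On the $i$-th unitary factor, $\chi_{d^+}$ has entries $A_i-n+a_{<i}$, so $\nu^\sharp$ has entries $A_i+1+a_{<i}$. Its last $n_0$ entries are $\nu_j+a$. Therefore
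\[
\nu^\sharp-(1,2,\dots,n)=(\bD,\lambda(\nu)).
\]
Finally, $\rho_c$ differs from $-(1,2,\dots,n)$ by a vector fixed by $\mathfrak{S}_n$.
\end{proof}

\section{Lowest weight members of the packets of $Sp(6,\R)$}

We write out Theorem \ref{thm:table} for $n=3$. The segments may form any partition of $D$ into intervals $[B,A]$ with $A+B>0$. The letters $x,y,z$ denote integers.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
\hline
$\psi_u$ & $D$ & weights $\mu$ with $L(\mu)\in\Pi(\psi)$\\
\hline\hline
$\sgn$ & $x>y>z\geqslant0$ & $(x+1,y+2,z+3)$\\
\hline
$\sgn\oplus\sgn\oplus1$ & $x>y\geqslant1$ & $(x+1,y+2,3)$\\
\hline
$1\boxtimes S_3$ & $x>y\geqslant0$ & $(x+1,y+2,2)$\\
\hline
$1\boxtimes S_3\oplus\sgn\oplus1$ & $x\geqslant1$ & $(x+1,2,2)$, and $(x+1,3,3)$ if $x\geqslant2$\\
\hline
$1\boxtimes S_3\oplus\eta\boxtimes S_3\oplus\eta$ & $\emptyset$ & $(2,2,2)$\\
\hline
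$\sgn\boxtimes S_5$ & $x\geqslant1$ & $(x+1,1,1)$\\
\hline
$\sgn\boxtimes S_5\oplus\sgn\oplus1$ & $\emptyset$ & $(1,1,1)$ and $(2,2,1)$\\
\hline
$1\boxtimes S_7$ & $\emptyset$ & $(0,0,0)$\\
\hline
\end{tabular}
\end{center}

\end{document}
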